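\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathrm H}
\newcommand{\Fb}{\overline{\mathbf F}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Beilinson's isomorphism for topological spaces]{The range of validity of Beilinson's isomorphism for topological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a path-connected space $X$ with two marked points, Enriquez and Lecomte defined a natural map from the $n$-th truncation of the module of paths to the $n$-th singular homology group of $X^n$ relative to a union of partial diagonals. Looijenga proved that for CW complexes this map is bijective, once the constant loop is factored out. We show that it is bijective for all $n$ whenever $X$ is metrizable and locally $2$-connected, and we find the exact range of $n$ under weaker hypotheses. For metrizable locally $1$-connected spaces it is always injective, and it is surjective if $n\leq3$. For arbitrary Hausdorff spaces it is injective if $n\leq2$ and surjective if $n=1$. Peano continua of dimension at most $2$ give counterexamples for every $n$ outside these ranges.
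\end{abstract}

\maketitle
{\footnotesize\setcounter{tocdepth}{3}\tableofcontents}

\section*{Introduction}

Let $X$ be a path-connected topological space, $a,b\in X$ and $n\geq1$. Write $\pi_1(a,b)$ for the set of homotopy classes of paths from $a$ to $b$, and $I$ for the augmentation ideal of $\Z\pi_1(X,a)$. With the convention $x_0=a$, $x_{n+1}=b$, set
$$
Y_i:=\{(x_1,\ldots,x_n)\in X^n\mid x_i=x_{i+1}\},\qquad Y=Y(X):=Y_0\cup\cdots\cup Y_n .
$$
We compare the two abelian groups
$$
\mathbf F_n(X):=\Z\pi_1(a,b)/\Z\pi_1(a,b)I^{n+1},\qquad \mathbf H_n(X):=\HH_n(X^n,Y),
$$
where $\HH_\bullet$ is singular homology with integer coefficients. We put $\Fb_n(X):=\mathbf F_n(X)$ if $a\neq b$, and $\Fb_n(X):=\mathbf F_n(X)/\Z1\simeq I/I^{n+1}$ if $a=b$.

When $X$ is a manifold, a theorem of Beilinson (\cite{DG}, Proposition 3.4; see also \cite{BGF}) identifies the rational duals of $\Fb_n(X)$ and $\mathbf H_n(X)$. Enriquez and Lecomte (\cite{EL}, Th\'eor\`eme 2.3) constructed, for an arbitrary space $X$, a natural homomorphism $\mathbf F_n(X)\to\mathbf H_n(X)$ which recovers this identification for manifolds. It kills the constant loop, and therefore induces
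$$
\nu_n:\Fb_n(X)\to\mathbf H_n(X).
$$
Looijenga (\cite{Lo}, Theorem 1.1) then proved that $\nu_n$ is bijective when $X$ is a CW complex. A further account of Beilinson's theorem, with a cyclic variant, is given by Dupont and Hain (\cite{DH}, \S9).

Since $\nu_n$ exists for every space, one would like to know whether it is always bijective. CW approximation does not answer this. The $Y_i$ are not open in $Y$, and the Mayer--Vietoris and van Kampen theorems can fail for such unions, as is known from the work of Griffiths \cite{Gr} and Barratt--Milnor \cite{BM}. The purpose of this paper is to settle the question, and to determine how much local connectivity the isomorphism requires. For each class of path-connected spaces below, the table gives the exact set of $n$ for which $\nu_n$ is injective, resp.\ surjective, on the whole class (Corollary \ref{cor:table}).
\begin{center}
\renewcommand{\arraystretch}{1.2}
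\begin{tabular}{l|c|c}
class of spaces & injective & surjective\\ \hline
Hausdorff & $n\leq2$ & $n=1$\\
metrizable, locally path-connected & $n\leq2$ & $n=1$\\
metrizable, locally $1$-connected & all $n$ & $n\leq3$\\
metrizable, locally $2$-connected & all $n$ & all $n$
\end{tabular}
\end{center}
Thus the local connectivity needed does not grow with $n$, although the cycles involved have dimension $n$. The positive statements (Theorem \ref{thm:main}) use Looijenga's theorem as an input. The negative ones (Theorem \ref{thm:opt}) come from three compact metric spaces of dimension at most $2$.

Section \ref{sect:rec} gathers the known results that we use. The central section is \S\ref{sect:main}, where Theorem \ref{thm:main} is stated and proved. The counterexamples are constructed in \S\ref{sect:opt}.

\section{Recollections}\label{sect:rec}

Notions of connectivity are reviewed in \S\ref{sect:conn}, and the known properties of $\nu_n$ in \S\ref{sect:nu}.

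\subsection{Connectivity of maps and local connectivity}\label{sect:conn}

A space is \emph{locally $r$-connected}, or $\LC^r$, if every neighbourhood $U$ of a point contains a neighbourhood $V$ of that point such that all maps $S^j\to V$ with $j\leq r$ are null-homotopic in $U$. A \emph{Peano continuum} is a compact, connected, metrizable $\LC^0$ space.

Let $p:L\to A$ be a map. A \emph{problem} of dimension $j$ for $p$ is a map $g:D^j\to A$ together with a lift of $g|_{\partial D^j}$ to $L$. A \emph{solution} is a homotopy rel $\partial D^j$ from $g$ to a map $g_1$, together with a lift of $g_1$ extending the given one. Solvability depends only on the homotopy class of the problem. The map $p$ is \emph{$k$-connected} if all problems of dimension $\leq k$ have solutions; every map is $(-1)$-connected. We use the gluing theorem (\cite{tD}, \S6.7):

\begin{itemize}
\item[(G)] Let $M=M_1\cup M_2$ and $M'=M'_1\cup M'_2$ be open covers, and let $f:M\to M'$ send $M_i$ to $M_i'$. If both maps $M_i\to M'_i$ are $k$-connected and $M_1\cap M_2\to M_1'\cap M_2'$ is $(k-1)$-connected, then $f$ is $k$-connected.
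\end{itemize}

It follows that $M$ is weakly equivalent to the homotopy pushout of $M_1\leftarrow M_1\cap M_2\to M_2$, and that (G) holds for homotopy pushouts. By induction, a map compatible with finite open covers is $k$-connected if it is so on all their members and intersections.

\begin{lem}\label{lem:smash}
Let $q:A\to X$ be a map to an $r$-connected space, $r\geq0$. For a space $M$ over $A$, let $\Lambda M$ be the homotopy pushout of $M\times X\xleftarrow{(\mathrm{id},q)}M\to A$. If a map $M\to M'$ over $A$ is $k$-connected, $k\geq-1$, then $\Lambda M\to\Lambda M'$ is $(k+r+1)$-connected.
\end{lem}

\begin{proof}
A map over $A$ is $k$-connected if and only if it is so on all homotopy fibres over $A$. Let $F\to F'$ be the map of homotopy fibres of $M$ and $M'$ at a point of $A$. Homotopy fibres commute with homotopy pushouts \cite{Ma}, and $q$ is null-homotopic on $F'$. After CW approximation, the map of homotopy fibres of $\Lambda M$ and $\Lambda M'$ is therefore $F_+\wedge X\to F'_+\wedge X$. We may assume that the cells of $F'$ outside $F$ have dimension $>k$, and that the cells of $X$ other than the base point have dimension $>r$. The cells of $F'_+\wedge X$ outside $F_+\wedge X$ then have dimension $\geq k+r+2$.
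\end{proof}

\subsection{The map $\nu_n$ and the case of CW complexes}\label{sect:nu}

Let $\Delta^n=\{0\leq t_1\leq\cdots\leq t_n\leq1\}$. A path $\gamma$ from $a$ to $b$ gives a map of pairs
$$
\gamma^{(n)}:(\Delta^n,\partial\Delta^n)\to(X^n,Y),\qquad(t_1,\ldots,t_n)\mapsto(\gamma(t_1),\ldots,\gamma(t_n)).
$$
By \cite{EL}, Th\'eor\`eme 2.3, the assignment $\gamma\mapsto[\gamma^{(n)}]$ induces the homomorphism $\nu_n$.

\begin{thm}[\cite{Lo}, Theorem 1.1]\label{thm:Lo}
If $X$ is a connected CW complex and $a,b\in X$, then the pair $(X^n,Y)$ is $(n-1)$-connected and $\nu_n$ is bijective.
\end{thm}

Giving $X^n$ its compactly generated topology changes no singular simplex, so we ignore this distinction. Let $C_\bullet$ denote singular chains, and put $C^s_\bullet:=\sum_iC_\bullet(Y_i)\subset C_\bullet(Y)$.

\begin{lem}\label{lem:small}
Let $X$ be a path-connected space.

(a) There is an isomorphism $\Fb_n(X)\simeq\HH_n(C_\bullet(X^n)/C^s_\bullet)$ under which $\nu_n$ is induced by the projection onto $C_\bullet(X^n)/C_\bullet(Y)$.

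(b) The groups $\Fb_n(X)$ and $\mathbf H_n(X)$ are the direct limits of the groups $\Fb_n(P)$ and $\mathbf H_n(P)$, where $P$ runs over the compact path-connected subspaces containing $a$ and $b$.
\end{lem}

\begin{proof}
(a) Let $X':=|\mathrm{Sing}\,X|$. The weak equivalence $X'\to X$ induces an isomorphism on $\Fb_n$. The pair $(X'^n,Y(X'))$ is the realization of $(\mathrm{Sing}\,X^n,\bigcup_i\mathrm{Sing}\,Y_i)$, whose chain complex is $C_\bullet(X^n)/C^s_\bullet$. Now apply Theorem \ref{thm:Lo} to $X'$ and use the naturality of $\nu_n$.

(b) The images of finitely many maps from simplices to $X$ can be joined to $a$ and $b$ by paths, so they lie in some $P$.
\end{proof}

\section{An isomorphism theorem in relative homology}\label{sect:main}

This section is devoted to Theorem \ref{thm:main}, which is stated in \S\ref{sect:statement}. Parts (a) and (b) are proved in \S\ref{sect:a} and \S\ref{sect:b}. Part (c) requires a family of spaces indexed by graphs (\S\ref{sect:comb}) and a lifting lemma (\S\ref{sect:lift}); these are combined in \S\ref{sect:c}.

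\subsection{Setting and main result}\label{sect:statement}

Let $X$ be a path-connected Hausdorff space, $a,b\in X$ and $n\geq1$.

\begin{thm}\label{thm:main}
(a) If $X$ is locally path-connected and semilocally simply connected, then $\nu_n$ is injective.

(b) Without any local hypothesis, $\nu_1$ is bijective and $\nu_2$ is injective.

(c) Assume that $X$ is metrizable. If $X$ is $\LC^2$, or if $X$ is $\LC^1$ and $n\leq3$, then $\nu_n$ is bijective.
\end{thm}

\begin{rem}
Some separation is necessary. If $X=\{a,b\}$ is the indiscrete space with two points, then $X^n$ and $Y$ are contractible, so $\mathbf H_n(X)=0$, whereas $\Fb_n(X)=\Z$.
\end{rem}

\subsection{Proof of (a) of Theorem \ref{thm:main}}\label{sect:a}

Let $\xi\in\ker\nu_n$. By Lemma \ref{lem:small}(b), it comes from some $\xi_P\in\Fb_n(P)$ with $P$ compact and $\nu_n(\xi_P)=0$. Put $\pi:=\pi_1(X,a)$. The universal cover of $X$ restricts to a principal $\pi$-bundle over the compact Hausdorff space $P$. This bundle is classified by a map $c:P\to K$, where $K$ is a polyhedron of type $K(\pi,1)$. If $a\neq b$, we arrange that $c(a)\neq c(b)$ by replacing $K$ with $K\times[0,1]$ and using a Urysohn function.

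Choose a point above $a$. Path lifting identifies both $\pi_1(X;a,b)$ and $\pi_1(K;c(a),c(b))$, as $\pi$-sets, with the fibre above $b$, compatibly with the maps from $\pi_1(P;a,b)$. This gives an isomorphism $\Fb_n(X)\simeq\Fb_n(K)$ sending $\xi$ to $c_*\xi_P$. As $\nu_n(c_*\xi_P)=0$, Theorem \ref{thm:Lo} implies $\xi=0$. \qed

\subsection{Proof of (b) of Theorem \ref{thm:main}}\label{sect:b}

For $n=1$, the space $Y=\{a,b\}$ is discrete, so $C^s_\bullet=C_\bullet(Y)$ and Lemma \ref{lem:small}(a) applies. The case $n=2$ rests on a property of surfaces.

\subsubsection{Maps defined on a surface}

\begin{lem}\label{lem:surface}
Let $f$ be a map from a closed oriented surface $\Sigma$ to a Hausdorff space, and let $\Omega$ be a finite subset of that space. There is a compact subsurface $N\subset\Sigma$, containing $f^{-1}(\Omega)$ in its interior, such that $f$ sends every loop of $N$ to a null-homotopic loop.
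\end{lem}

\begin{proof}
Exhaust $U:=\Sigma\sm f^{-1}(\Omega)$ by compact subsurfaces $K_k\subset\operatorname{int}K_{k+1}$, each meeting every component of $U$ in a connected or empty set. Put $N_k:=\Sigma\sm\operatorname{int}K_k$. Every neighbourhood of $f^{-1}(\Omega)$ contains some $N_k$. The kernels of $\HH^1(\Sigma)\to\HH^1(K_k)$ form a decreasing sequence of direct summands of $\HH^1(\Sigma)$. After discarding finitely many terms, we may thus assume that these kernels are all equal to the same group $R$, and that each component of $N_1$ meets the preimage of at most one point of $\Omega$.

Duality gives $\HH_1(N_k)\simeq\HH^1(\Sigma,K_k)$, hence exact sequences
$$
\HH^0(K_k)\to\HH_1(N_k)\to R\to0 ,
$$
natural in $k$. Since $\pi_0(K_k)\to\pi_0(K_{k+1})$ is injective, $\HH^0(K_{k+1})\to\HH^0(K_k)$ is onto. Hence so is $\HH_1(N_{k+1})\to\HH_1(N_k)$.

Attach to $N_k$ one cone on each component of $N_{k+1}$. The resulting space has $\HH_1=0$. Up to homotopy, it is obtained from compact orientable surfaces by identifying finitely many points. The fundamental group of each of its components is therefore a free product of a free group and of orientable surface groups; being perfect, it is trivial. By van Kampen's theorem, every loop of $N_k$ is then the outer boundary of a map from a disc with finitely many holes to $N_k$, which sends the inner boundaries to $N_{k+1}$.

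Apply this to a loop $\ell$ of $N_1$, then to the inner boundaries, and so on, and compose with $f$. We obtain a map defined on a disc, except at the points which lie in a hole at every stage. If there are such points, the component of $N_1$ containing $\ell$ meets $f^{-1}(y)$ for exactly one $y\in\Omega$, and we send them to $y$. Each neighbourhood of $y$ contains the images of all the holes of a sufficiently late stage. The extended map is therefore continuous, and it contracts $f\circ\ell$.
\end{proof}

\subsubsection{Injectivity of $\nu_2$}

By Lemma \ref{lem:small}(b), we may assume that $X$ is compact. Compare the long exact sequences of the subcomplexes $C^s_\bullet$ and $C_\bullet(Y)$ of $C_\bullet(X^2)$. By Lemma \ref{lem:small}(a), it suffices to show that
\begin{itemize}
\item[(i)] $\HH_1(C^s_\bullet)\to\HH_1(Y)$ is injective;
\item[(ii)] $\HH_2(Y)$ and $\bigoplus_i\HH_2(Y_i)$ have the same image in $\HH_2(X^2)$.
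\end{itemize}
Here $Y_0=\{a\}\times X$, the diagonal $Y_1$ and $Y_2=X\times\{b\}$ are closed copies of $X$, which meet only in $\Omega:=\{(a,a),(a,b),(b,b)\}$.

(i) If $a=b$, then $\HH_1(C_\bullet^s)=\bigoplus_i\HH_1(Y_i)$, and $Y$ retracts onto each $Y_i$ by collapsing the other two. This gives (i).

If $a\neq b$, then $\HH_1(C^s_\bullet)=\Z\oplus\bigoplus_i\HH_1(Y_i)$. A function $X\to[0,1]$ with $a\mapsto0$ and $b\mapsto1$ defines a map from $Y$ to the boundary of a triangle, sending each $Y_i$ to one side. This map detects the summand $\Z$ and kills the others. Sending two sides of the triangle to a path in $Y_i$ yields a retraction $Y\to Y_i$ which kills $\HH_1(Y_j)$ for $j\neq i$. Again (i) follows.

(ii) Represent a class of $\HH_2(Y)$ by a map $f:\Sigma\to Y$ from a closed oriented surface, and let $N$ be given by Lemma \ref{lem:surface}. Each component of $\Sigma\sm\operatorname{int}N$ is mapped into $Y\sm\Omega$, hence into one $Y_i$. Its boundary circles are null-homotopic in $Y$, hence in the retract $Y_i$. Cap them with discs in $Y_i$, and use the same discs to close up $N$ into a surface $\widehat N$.

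Modulo the images of the $\HH_2(Y_i)$, the class $f_*[\Sigma]$ is now represented by a map $\widehat N\to Y$, which is zero on $\HH_1$. Consider its image in
$$
\HH_2(X^2)=\HH_2(Y_0)\oplus\HH_2(Y_2)\oplus\bigl(\HH_1(X)\otimes\HH_1(X)\bigr).
$$
The last component vanishes, by naturality of the K\"unneth decomposition applied to $\widehat N\to\widehat N^2\to X^2$. This proves (ii). \qed

\subsection{Combinatorial constructions}\label{sect:comb}

We interpolate between $Y$ and the homotopy colimit of the intersections of the $Y_i$. The interpolating spaces are defined for a class of graphs which is stable under deletion and contraction of edges.

\subsubsection{Decorated graphs and the associated spaces}

\begin{defn}
A \emph{decorated graph} $\Gamma$ consists of a finite graph whose components are linear (possibly reduced to a vertex), a path-connected space $X_c$ for each component $c$, and a set of \emph{pinned} vertices. Each pinned vertex is an end of its component $c$ and is labelled by a point of $X_c$. We require that either each component has at most one pinned vertex, or $\Gamma$ is connected and has two; in the latter case $\Gamma$ is called \emph{closed}.

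The other vertices are \emph{free}. An edge is \emph{pendant} if it has a free endpoint of valence one. We denote by $S$ the set of edges and by $v=v(\Gamma)$ the number of non-isolated free vertices.
\end{defn}

Let $X^\Gamma$ be the space of families $x$ which assign to each vertex of each component $c$ a point of $X_c$, and to each pinned vertex its label. For $e\in S$, let $Y_e\subset X^\Gamma$ be the set where the values at the two endpoints of $e$ agree. For $T\subset S$, put $Y^T:=\bigcup_{e\in T}Y_e$. Thus $(X^n,Y)$ is the pair $(X^\Gamma,Y^S)$ of the closed graph with $n$ free vertices and labels $a,b$.

For a finite set $J$, let $\Delta(J)$ be the simplex with vertex set $J$, in barycentric coordinates.

\begin{defn}
For $T\subset S$, set
$$
M_T:=\{(x,\lambda)\in X^\Gamma\times\Delta(S\sqcup\{*\})\mid \lambda_e>0\Rightarrow x\in Y_e\ (e\in S),\ \ \lambda_*>0\Rightarrow x\in Y^T\}.
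$$
These spaces increase with $T$. For $T\neq\emptyset$, set
$$
L_T:=\{(m,\mu)\in M_T\times\Delta(T)\mid m\in M_{T\sm\operatorname{supp}\mu}\}.
$$
Let $\phi_\emptyset:M_\emptyset\to X^\Gamma$ and, for $T\neq\emptyset$, $\phi_T:L_T\to M_T$ be the projections.
\end{defn}

All these constructions are functorial for maps of the spaces $X_c$ which preserve the labels.

\begin{lem}\label{lem:ML}
(a) The projection $M_S\to Y^S$ is a homotopy equivalence.

(b) Let $T\neq\emptyset$, and assume that $\phi_R$ is $k$-connected whenever $\emptyset\neq R\subsetneq T$. Then the inclusion $M_\emptyset\times\Delta(T)\subset L_T$ is $k$-connected. If $\phi_T$ is also $k$-connected, then so is $M_\emptyset\subset M_T$.

(c) Assume that the $X_c$ are metrizable and $|S|\geq2$. Over $Y^S\sm\bigcap_eY_e$, the projection $L_S\to Y^S$ admits a fibrewise deformation onto a section.
\end{lem}

\begin{proof}
(a) Move $\lambda$ linearly to the vertex $*$.

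(b) By induction on $|T|$, the inclusion $M_\emptyset\subset M_R$ is $k$-connected for all $R\subsetneq T$. Cover $M_\emptyset\times\Delta(T)$ and $L_T$ by the open sets $\{\mu_e>0\}$, $e\in T$. On the intersection indexed by $J\neq\emptyset$, moving $\mu$ linearly to the barycentre of $\Delta(J)$ identifies the inclusion, up to homotopy, with $M_\emptyset\subset M_{T\sm J}$. The first claim follows from (G), and the second by composition with $\phi_T$.

(c) A point $(x,\lambda,\mu)$ of $M_S\times\Delta(S)$ lies in $L_S$ if and only if $\lambda_*=0$, or $x\in Y_e$ for some $e$ with $\mu_e=0$. The $Y_e$ are closed and nonempty. For $x\notin\bigcap_eY_e$, put $\mu_e(x):=d(x,Y_e)/\sum_{e'}d(x,Y_{e'})$. Move first $\mu$ linearly to $\mu(x)$, then $\lambda$ linearly to $*$. Both motions stay in $L_S$.
\end{proof}

\subsubsection{Deletion and contraction}

Let $e$ be an edge with at least one free endpoint. Deleting $e$ gives a decorated graph $\Gamma\sm e$, whose two new components carry the space of the old one. Contracting $e$ gives a decorated graph $\Gamma/e$; if an endpoint of $e$ is pinned, the new vertex is pinned with the same label. We have $X^{\Gamma\sm e}=X^\Gamma$ and $X^{\Gamma/e}=Y_e$.

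\begin{lem}\label{lem:dc}
Let $T\subset S\sm\{e\}$, possibly empty.

(a) If $\phi_T(\Gamma\sm e)$ is $k$-connected and $\phi_T(\Gamma/e)$ is $(k-1)$-connected, then $\phi_T(\Gamma)$ is $k$-connected.

(b) Assume that $e$ is pendant and that the space $X_c$ of its component is $r$-connected. If $\phi_T(\Gamma/e)$ is $k$-connected, $k\geq-1$, then $\phi_T(\Gamma)$ is $(k+r+1)$-connected.
\end{lem}

\begin{proof}
Let $Q(\Gamma)$ be one of the spaces $X^\Gamma$, $M_T$, $L_T$. We claim that it is weakly equivalent, compatibly with $\phi_T$, to the homotopy pushout of
\begin{equation}\label{eq:po}
Q(\Gamma\sm e)\longleftarrow Q(\Gamma/e)\longrightarrow Y_e .
\end{equation}
For $X^\Gamma$, the right-hand map is the identity. The space $M_T$ is covered by the open sets $\{\lambda_e<1\}$ and $\{\lambda_e>0\}$. They deformation retract onto $\{\lambda_e=0\}=M_T(\Gamma\sm e)$ and $\{\lambda_e=1\}=Y_e$, and their intersection is $M_T(\Gamma/e)\times(0,1)$. The same holds for $L_T$, with $Y_e\times\Delta(T)$ in place of $Y_e$. This proves the claim, and (a) follows from (G).

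If $e$ is pendant, then $Q(\Gamma\sm e)=Q(\Gamma/e)\times X_c$. The left-hand map of \eqref{eq:po} is then $(\mathrm{id},q)$, where $q:Y_e\to X_c$ is the value at the contracted vertex. So (b) follows from Lemma \ref{lem:smash}.
\end{proof}

\begin{lem}\label{lem:tame}
Assume that all the $X_c$ are $r$-connected, $r\geq0$.

(a) If $\Gamma$ is not closed, then $\phi_\emptyset$ is $((r+1)|S|-1)$-connected.

(b) If $\Gamma$ is closed and its two labels are equal, then $\phi_\emptyset$ is $(v+r-1)$-connected.
\end{lem}

\begin{proof}
(a) There is nothing to prove if $S=\emptyset$. Otherwise there is a pendant edge, and we use Lemma \ref{lem:dc}(b) and induction.

(b) If $v=0$, both $M_\emptyset$ and $X^\Gamma$ are points. If $v\geq1$, choose any edge $e$. The graph $\Gamma\sm e$ has $v$ edges and $(r+1)v-1\geq v+r-1$, so $\phi_\emptyset(\Gamma\sm e)$ is $(v+r-1)$-connected by (a). By induction, $\phi_\emptyset(\Gamma/e)$ is $(v+r-2)$-connected. Now apply Lemma \ref{lem:dc}(a).
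\end{proof}

\subsection{A lifting lemma}\label{sect:lift}

The following lemma adapts the classical method of extending maps into $\LC^r$ spaces over an infinite triangulation (\cite{Hu}, Chapter V).

\begin{lem}\label{lem:lift}
Let $A$ be a metric space, $C\subset B\subset A$ with $C$ closed in $A$, let $p:L\to B$ be a map and $k\geq1$. Assume that:
\begin{itemize}
\item[(i)] over $B\sm C$, the map $p$ admits a fibrewise deformation onto a section;
\item[(ii)] every neighbourhood $O$ in $A$ of a point $z\in C$ contains a neighbourhood $O'$ of $z$ such that each problem for $L\to A$, of dimension $\leq k$ and with image in $O'$, has a solution with image in $O$.
\end{itemize}
Then $p:L\to B$ is $(k-1)$-connected.
\end{lem}

\begin{proof}
Consider a problem $g:D\to B$, where $D$ is the unit disc of dimension $\leq k-1$. After a homotopy rel $\partial D$, we may assume that the lift is given on $\{|x|\geq1/2\}$. Put $Z:=g^{-1}(C)\cap\{|x|\leq3/4\}$. There is a lift $\tilde g$ of $g$ on $D\sm Z$ which equals the given one for $|x|\geq3/4$: use the section of (i) for $|x|\leq1/2$, and the fibrewise deformation in between. We may assume $Z\neq\emptyset$.

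Define the \emph{size} of a subset of $A$ as the infimum of the radii of the balls centred on $g(Z)$ which contain it. The size of a map, a problem or a solution is that of its image in $A$. By (ii) and the compactness of $g(Z)$,
\begin{equation}\label{eq:control}
\begin{gathered}
\text{for each $\epsilon>0$ there is $\delta>0$ such that every problem of dimension $\leq k$}\\
\text{and of size $<\delta$ has a solution of size $<\epsilon$.}
\end{gathered}
\end{equation}
Choose $0<\epsilon_{-1}\leq\epsilon_0\leq\cdots\leq\epsilon_k$ such that problems of size $<3\epsilon_{d-1}$ have solutions of size $<\epsilon_d$.

Let $N$ be a compact polyhedral neighbourhood of $Z$ in the interior of $D$. Put
$$
P:=(N\times[0,1])\sm(Z\times0),\qquad P_0:=(N\sm Z)\times0,\qquad G(x,t):=g(x).
$$
Choose a locally finite triangulation of $(P,P_0)$ whose simplices $\sigma_1,\sigma_2,\ldots$ have diameters tending to $0$. They accumulate only on $Z\times0$, so the size of $G(\sigma_i)$ tends to $0$. Taking $N$ small and the triangulation fine, we may assume that all these sizes are $<\epsilon_{-1}$.

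We construct, by induction over the skeleta, a homotopy in $A$ rel $P_0$ from $G|_P$ to a map $G_1$, and a lift $\tilde G_1:P\to L$ of $G_1$ equal to $\tilde g$ on $P_0$. The homotopy on a $d$-simplex will have size $<\epsilon_d$. Let $\sigma_i\not\subset P_0$ have dimension $d\leq k$. The map $G|_{\sigma_i}$ and the data already constructed on $\partial\sigma_i$ form a problem of dimension $d$, and a solution extends these data over $\sigma_i$. If $G(\sigma_i)$ and the homotopies on the proper faces have size $<\eta$, this problem has size $<3\eta$, because the image of each of these homotopies meets $G(\sigma_i)$. So there is a solution of size $<\epsilon_d$. We choose one whose size is moreover within $1/i$ of the infimum over all solutions.

By local finiteness, the indices of the faces of $\sigma_i$ tend to infinity with $i$. Induction on the dimension and \eqref{eq:control} then show that the size of the homotopy on $\sigma_i$ tends to $0$ as $i\to\infty$. Hence the distance between $G_1$ and $G$ tends to $0$ near $Z\times0$, and $G_1$ extends continuously to $N\times[0,1]$, with $G_1(x,0)=g(x)$. This extension takes its values in $B$: on $P$ it equals $p\circ\tilde G_1$, and $g(Z)\subset C$.

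Finally, let $\psi:D\to[0,1]$ be continuous, equal to $1$ on $Z$ and supported in the interior of $N$. Put $g_t(x):=G_1(x,t\psi(x))$ on $N$ and $g_t:=g$ elsewhere. This is a homotopy in $B$ rel $\partial D$. The map $g_1$ is lifted by $\tilde G_1(x,\psi(x))$ on $N$ and by $\tilde g$ elsewhere.
\end{proof}

\subsection{Proof of (c) of Theorem \ref{thm:main}}\label{sect:c}

\subsubsection{Connectivity of $\phi_T$}

\begin{prop}\label{prop:phi}
Let $\Gamma$ be a decorated graph whose spaces are metrizable and $\LC^r$, where either $r=2$, or $r=1$ and $v\leq3$. Let $\emptyset\neq T\subset S$. Assume that each component having an edge contains a pinned vertex, or contains an edge of $T$, or carries a simply connected space. Then $\phi_T$ is $(v-1)$-connected.
\end{prop}

\begin{proof}
We argue by induction on $|S|+|T|$, for all choices of the spaces at once.

\emph{First case: some pendant edge $e$ is not in $T$.} The pair $(\Gamma/e,T)$ satisfies the hypotheses. If $e$ is a whole component with two free vertices, then $v(\Gamma/e)=v-2$ and the space of this component is simply connected. Otherwise $v(\Gamma/e)=v-1$, and the space is $0$-connected. In both situations Lemma \ref{lem:dc}(b) gives the result.

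\emph{Second case: $T\neq S$, and all pendant edges are in $T$.} Let $e\in S\sm T$. As $|S|\geq2$, it has a free endpoint. As it is not pendant, $v(\Gamma\sm e)=v$ and $v(\Gamma/e)=v-1$. Each of the two new components of $\Gamma\sm e$ contains an end of the old component, and this end is either pinned or incident to an edge of $T$. So the induction hypothesis applies to $\Gamma\sm e$, as well as to $\Gamma/e$, and we conclude by Lemma \ref{lem:dc}(a).

\emph{Third case: $T=S$.} By Lemma \ref{lem:ML}(a), we must show that $L_S\to Y^S$ is $(v-1)$-connected. If $|S|=1$, this map is a homeomorphism. If $|S|\geq2$, we apply Lemma \ref{lem:lift} with
$$
A=X^\Gamma,\qquad B=Y^S,\qquad C=\textstyle\bigcap_eY_e,\qquad k=v.
$$
Condition (i) is Lemma \ref{lem:ML}(c), and it remains to check (ii).

A point $z\in C$ takes a single value $z_c$ on each component $c$; in particular, if $\Gamma$ is closed, its labels are equal. We may assume that $O=U^\Gamma$, for path-connected open neighbourhoods $U_c$ of the $z_c$. Choose path-connected open neighbourhoods $U''_c\subset U'_c\subset U_c$ of $z_c$ such that $\pi_1(U_c'')\to\pi_1(U_c')$ is trivial and, if $r=2$, such that $\pi_2(U'_c)\to\pi_2(U_c)$ is trivial. The inclusion of $U''_c$ in $U_c$ then factors as
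$$
U''_c\to V_c\to W_c\to U_c ,
$$
where $V_c$ is the universal cover of $U'_c$ and $W_c$ is $r$-connected. Indeed, take $W_c=V_c$ if $r=1$, and attach $3$-cells to $V_c$ along generators of $\pi_2(V_c)$ if $r=2$. We transport the labels along these maps.

The space $V_c$ is $\LC^r$. It is also metrizable: it is regular, and the sheets above a $\sigma$-locally finite base of evenly covered open sets form a $\sigma$-locally finite base.

Put $O':=(U'')^\Gamma$, and consider a problem of dimension $j\leq v$ with image in $O'$. Push it forward to the spaces $V_c$. These are simply connected, so the induction hypothesis applies to every nonempty $R\subsetneq S$. By Lemma \ref{lem:ML}(b), the inclusion $M_\emptyset\times\Delta(S)\subset L_S$ is $(v-1)$-connected for these spaces. Since $\dim\partial D^j\leq v-1$, the problem is homotopic to one whose boundary lift lies in $M_\emptyset\times\Delta(S)$.

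Now push it forward to the spaces $W_c$. For these, $\phi_\emptyset$ is $v$-connected. If $\Gamma$ is closed, this is Lemma \ref{lem:tame}(b). Otherwise it follows from Lemma \ref{lem:tame}(a) and the inequalities
\begin{equation}\label{eq:ineq}
3|S|-1\geq2|S|\geq v\quad(r=2),\qquad\qquad 2|S|-1\geq3\geq v\quad(r=1).
\end{equation}
The problem therefore has a solution in $W^\Gamma$. Its image in $U^\Gamma$ solves the original problem, which proves (ii).
\end{proof}

\subsubsection{End of the proof}

Injectivity follows from Theorem \ref{thm:main}(a). For surjectivity, let $\Gamma$ be the closed graph with $n$ free vertices, space $X$ and labels $a,b$. Proposition \ref{prop:phi} applies to every nonempty $T$. By Lemma \ref{lem:ML}(a,b), the map $M_\emptyset(X)\to Y$ is $(n-1)$-connected. Hence
$$
\HH_n(X^n,M_\emptyset(X))\to\HH_n(X^n,Y)
$$
is onto, where the source is the homology of the mapping cone of $\phi_\emptyset$ on chains.

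Let $X':=|\mathrm{Sing}\,X|$. The space $M_\emptyset$ is covered by the open sets $\{\lambda_e>0\}$. Their intersections deformation retract onto the corresponding intersections of the $Y_e$, which are powers of $X$ or empty. By (G), the map $M_\emptyset(X')\to M_\emptyset(X)$ is a weak equivalence. So $\HH_n(X'^n,M_\emptyset(X'))\to\mathbf H_n(X)$ is onto. This map factors through $\mathbf H_n(X')$, which equals $\nu_n(\Fb_n(X'))$ by Theorem \ref{thm:Lo}. By naturality, $\nu_n$ is surjective for $X$. \qed

\section{Optimality of the hypotheses}\label{sect:opt}

The aim of this section is the following result. Its three parts are proved in \S\ref{sect:opta}, \S\ref{sect:optb} and \S\ref{sect:optc}.

\begin{thm}\label{thm:opt}
There exist Peano continua of dimension $\leq2$, with marked points, which have respectively the following properties:

(a) $\nu_n$ is not surjective for any $n\geq2$;

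(b) the space is $\LC^1$, and $\nu_n$ is not surjective for any $n\geq4$;

(c) $\nu_n$ is not injective for any $n\geq3$.
\end{thm}

Together with Theorem \ref{thm:main}, this gives the table of the Introduction.

\begin{cor}\label{cor:table}
The map $\nu_n$ is injective for all path-connected Hausdorff spaces if and only if $n\leq2$, and surjective for all of them if and only if $n=1$. It is injective for all path-connected metrizable $\LC^r$ spaces if and only if $r\geq1$ or $n\leq2$, and surjective for all of them if and only if $r\geq\min(2,\lfloor n/2\rfloor)$.
\end{cor}

We use twice the following identity of finite differences. If $\chi_1,\ldots,\chi_m$ ($m\geq1$) are homomorphisms from a group to $\Q$, the linear extension of $\gamma\mapsto\chi_1(\gamma)\cdots\chi_m(\gamma)$ vanishes on $1$ and on $I^{m+1}$, and takes the value $m!\,\chi_1(\gamma)\cdots\chi_m(\gamma)$ on $(\gamma-1)^m$.

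\subsection{Proof of (a) of Theorem \ref{thm:opt}}\label{sect:opta}

Here and in \S\ref{sect:optb}, an infinite sum of small classes is detected by a matrix of infinite rank. This idea is due to Barratt and Milnor \cite{BM}. Recall that for $n\geq2$, a sequence of based maps of pairs defined on $([0,1]^n,\partial[0,1]^n)$, representing elements of a relative homotopy group, has an \emph{infinite sum} as soon as the images converge to the base point. One places the $k$-th map on the slab $1-1/k\leq t_1\leq1-1/(k+1)$.

Let $X$ be the Hawaiian earring, a union of circles $C_1,C_2,\ldots$ shrinking to their common point $a=b$. Let $\gamma_k$ go once around $C_k$, and let $e_k:\pi_1(X,a)\to\Z$ be the degree on $C_k$. Let $\xi\in\mathbf H_n(X)$ be the class of the infinite sum of the maps $\gamma_k^{(n)}$, viewed in $\pi_n(C_k^n,Y(C_k))$.

For $n\geq2$, the function $e_ke_l$ defines a linear form on $\Fb_n(C_k\cup C_l)$, hence on $\mathbf H_n(C_k\cup C_l)$ by Theorem \ref{thm:Lo}. Pull it back to a form $\Phi_{kl}$ on $\mathbf H_n(X)$ by the retraction collapsing the other circles. This retraction makes all the terms of $\xi$ constant, except those of indices $k$ and $l$. Hence $\Phi_{kl}(\xi)=\delta_{kl}$. On the other hand, the matrix $\Phi_{kl}(\nu_n(\gamma))=e_k(\gamma)e_l(\gamma)$ has rank $\leq1$ for each loop $\gamma$. Every element of the image of $\nu_n$ thus gives a matrix of finite rank, and $\xi$ is not in this image. \qed

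\subsection{Proof of (b) of Theorem \ref{thm:opt}}\label{sect:optb}

The example corresponds to the graph made of two disjoint edges with four free vertices, for which the second inequality of \eqref{eq:ineq} fails.

Let $E$ be a union of $2$-spheres $\Sigma_1,\Sigma_2,\ldots$ shrinking to their common point $w$, and let $(E',\Sigma'_k,w')$ be a second copy. Attach them to $[0,3]$ by setting $w=1$ and $w'=2$. Call the result $X$, and put $a=0$, $b=3$. The space $E$ is simply connected \cite{EK}, and $w,w'$ have arbitrarily small neighbourhoods homotopy equivalent to $E$. So $X$ is an $\LC^1$ Peano continuum.

Let $n\geq4$. For $O\subset X^n$ open, put
$$
\mathcal A(O):=C_\bullet(Y\cap O)\big/\textstyle\sum_iC_\bullet(Y_i\cap O).
$$
By Lemma \ref{lem:small}(a), the boundary map $\mathbf H_n(X)\to\HH_{n-1}(\mathcal A(X^n))$ kills the image of $\nu_n$. We show that it is nonzero.

Barycentric subdivision gives excision and Mayer--Vietoris sequences for $\mathcal A$ with respect to open sets. In particular, if $\mathcal A$ is acyclic on the members of a family of open sets stable under finite intersections, it is acyclic on their union.

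\subsubsection{A class in dimension $4$}

Put $U:=E\cup(2/3,4/3)$, $U':=E'\cup(5/3,7/3)$ and $O_0:=U^2\times U'^2$. Let $D_1,D_3\subset O_0$ be defined by $x_1=x_2$ and $x_3=x_4$, and let
$$
\mathcal A_0:=C_\bullet(D_1\cup D_3)/(C_\bullet(D_1)+C_\bullet(D_3)).
$$
Let $(h,h'):(D^4,\partial D^4)\to(E\times E',E\vee E')$ be the infinite sum of the characteristic maps of the $4$-cells of the products $\Sigma_k\times\Sigma'_k$. The map $(h,w,h',w')$ defines a relative $4$-cycle $c_0$ of $(O_0,D_1\cup D_3)$.

\begin{lem}\label{lem:c0}
The class of $\partial c_0$ in $\HH_3(\mathcal A_0)$ is nonzero.
\end{lem}

\begin{proof}
Let $s$ generate $\HH^2(S^2)$, and let $u\in\HH^2(S^2\times S^2,\mathrm{diag})$ lift $s\times1-1\times s$. Pull back $u\times u$ by the collapsing retractions $U\to\Sigma_k$ and $U'\to\Sigma'_l$. We get classes $u_{kl}\in\HH^4(O_0,D_1\cup D_3)$ with $\langle u_{kl},c_0\rangle=\pm\delta_{kl}$.

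If the lemma were false, $[c_0]$ would come from the homology of $C_\bullet(O_0)/(C_\bullet(D_1)+C_\bullet(D_3))$. By the Eilenberg--Zilber theorem, this complex is equivalent to $C_\bullet(U^2,\mathrm{diag})\otimes C_\bullet(U'^2,\mathrm{diag})$. So $[c_0]$ would be rationally a finite sum of cross products, and the matrix $\langle u_{kl},c_0\rangle$ would have finite rank.
\end{proof}

\subsubsection{Passage to dimension $n$}

Let $\delta(t):=2+t$ be the path from $w'$ to $b$. The chain $c:=c_0\times\delta^{(n-4)}$ is a relative cycle of $(X^n,Y)$. Each face of $\delta^{(n-4)}$ contributes a chain in a single $Y_i$, so $\partial c=\partial c_0\times\delta^{(n-4)}$ in $\mathcal A(X^n)$.

Choose $p=(p_5,\ldots,p_n)$ with $7/3<p_5<\cdots<p_n<3$. Let $B$ be a product of pairwise disjoint open subintervals of $(7/3,3)$ around the $p_i$; if $n=4$, then $B=\{p\}$ is a point. Put $q:=(w,w,w',w')$, $z:=(q,p)$ and $O:=O_0\times B$. Only $Y_1$ and $Y_3$ meet $O$.

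We claim that $\mathcal A$ is acyclic on every open subset of $(O_0\sm q)\times B$. Consider a product $O_1\times O_2$ of open sets $O_1\subset U^2\sm\{(w,w)\}$ and $O_2\subset U'^2\times B$. As $U\sm w$ is a disjoint union of manifolds, the diagonal has a tubular neighbourhood in $O_1$. So, within $O_1\times O_2$, a neighbourhood of $Y_1$ in $Y$ deformation retracts onto $Y_1$, by a deformation which preserves $Y_3$. Excision gives $\HH_\bullet(Y_3,Y_1\cap Y_3)\simeq\HH_\bullet(Y,Y_1)$ there, which means that $\mathcal A(O_1\times O_2)$ is acyclic. Hence $\mathcal A$ is acyclic on all open subsets of $O\sm\{x_1=x_2=w\}$. The same holds for $O\sm\{x_3=x_4=w'\}$, and the claim follows by Mayer--Vietoris.

Consequently $\mathcal A(O_0\times(B\sm p))\to\mathcal A(O\sm z)$ is a quasi-isomorphism. By excision and the Eilenberg--Zilber theorem, we obtain a map
\begin{align*}
\HH_{n-1}(\mathcal A(X^n))&\to\HH_{n-1}\bigl(\mathcal A(X^n)/\mathcal A(X^n\sm z)\bigr)\simeq\HH_{n-1}\bigl(\mathcal A(O)/\mathcal A(O\sm z)\bigr)\\
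&\simeq\HH_{n-1}\bigl(\mathcal A_0\otimes C_\bullet(B,B\sm p)\bigr)\simeq\HH_3(\mathcal A_0).
\end{align*}
Modulo boundaries and chains avoiding $p$, the simplex $\delta^{(n-4)}$ is a generator of $\HH_{n-4}(B,B\sm p)$. So this map sends $[\partial c]$ to $\pm[\partial c_0]$, which is nonzero by Lemma \ref{lem:c0}. Therefore $[c]$ is not in the image of $\nu_n$. \qed

\subsection{Proof of (c) of Theorem \ref{thm:opt}}\label{sect:optc}

The space is a compactified mapping telescope, a construction familiar from Steenrod homotopy theory (see \cite{Me}). We find in it a loop $\gamma_0$ of infinite order in homology such that $\nu_n((\gamma_0-1)^n)=0$ for all $n\geq3$.

\subsubsection{A decreasing sequence of free groups}

\begin{lem}\label{lem:groups}
There are finitely generated free groups $G_0\supset G_1\supset\cdots$ and elements $g_k\in G_k$ such that $g_0$ belongs to a basis of $G_0$, $g_{k+1}\in g_k[G_k,G_k]$ for all $k$, and the normal closures of the $G_k$ in $G_0$ have trivial intersection.
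\end{lem}

\begin{proof}
The matrices $\alpha=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\beta=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a subgroup $G_0$ of $\mathrm{SL}_2(\Z)$. Take primes $5\leq p_1<p_2<\cdots$, and put $m_k:=p_1\cdots p_k$ and $g_0:=\alpha$. Given $g_k$, let $G_k:=\langle\alpha^{m_k},\beta^{m_k},g_k\rangle$. The first two generators reduce modulo $p_{k+1}$ to generators of $\mathrm{SL}_2(\mathbb F_{p_{k+1}})$. This group is perfect, so $[G_k,G_k]$ maps onto it. We can therefore choose $g_{k+1}\in g_k[G_k,G_k]$ congruent to $1$ modulo $p_{k+1}$.

Then $G_{k+1}\subset G_k$, and the normal closure of $G_{k+1}$ consists of matrices congruent to $1$ modulo $p_{k+1}$. The intersection of these normal closures is thus trivial.
\end{proof}

\subsubsection{The space $X$ and its first homology group}

Realize the inclusions $G_{k+1}\subset G_k$ by pointed piecewise linear maps $R_{k+1}\to R_k$ of finite bouquets of circles. Let $\mathcal T$ be the union of their mapping cylinders. It has a proper height function to $[0,\infty)$, with $R_k$ at height $k$. The part $\mathcal T_{\geq k}$ of height $\geq k$ deformation retracts onto $R_k$. Let $X:=\mathcal T\cup\{\infty\}$ be the one-point compactification, and $a=b=\infty$. The base points of the $R_k$ lie on a ray converging to $\infty$, so $X$ is a Peano continuum of dimension $2$.

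\begin{lem}\label{lem:H1}
The map $\HH_1(R_0)\to\HH_1(X)$ is injective.
\end{lem}

\begin{proof}
Let a loop of $R_0$ bound a map $f:\Sigma\to X$, where $\Sigma$ is a compact connected oriented surface with one boundary circle. Let $\Sigma^\circ$ be the component of the open set $f^{-1}(\mathcal T)$ which contains $\partial\Sigma$. Among the compact connected subsurfaces of $\Sigma^\circ$ which are neighbourhoods of $\partial\Sigma$, choose one, $\Sigma'$, of maximal genus.

Fix $k$. The set $\Sigma^\circ\cap f^{-1}(\mathcal T_{\leq k})$ is compact. Choose a compact connected subsurface $\Sigma''\subset\Sigma^\circ$ which is a neighbourhood of this set and of $\Sigma'$. It has the same genus as $\Sigma'$. Hence each component of the closure of $\Sigma''\sm\Sigma'$ is planar and meets $\Sigma'$ in exactly one circle. Its other boundary circles are mapped into $\mathcal T_{\geq k}$. So the image of each circle of $\partial\Sigma'\sm\partial\Sigma$ lies in the normal closure of $G_k$ in $G_0=\pi_1(\mathcal T)$.

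This holds for all $k$, so these circles are null-homotopic in $\mathcal T$ by Lemma \ref{lem:groups}. The given loop is therefore null-homologous in $\mathcal T$, and hence in $R_0$.
\end{proof}

Let $\gamma_k$ be the loop which descends the ray from $\infty$ to height $k$, follows $g_k$ in $R_k$, and returns along the ray. By Lemma \ref{lem:H1}, $\gamma_0$ has infinite order in $\HH_1(X)$. So there is a homomorphism $\chi:\pi_1(X,\infty)\to\Q$ with $\chi(\gamma_0)=1$. The linear form $\chi^n$ on $\Fb_n(X)$ takes the value $n!$ on $(\gamma_0-1)^n$, whence
\begin{equation}\label{eq:nonzero}
(\gamma_0-1)^n\neq0\quad\text{in }\Fb_n(X).
\end{equation}

\subsubsection{A compression lemma}

The next lemma is a standard application of obstruction theory, of the same kind as Wecken's theorem in fixed point theory. Manifolds are piecewise linear, compact, connected and oriented.

\begin{lem}\label{lem:wecken}
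Let $n\geq3$, let $(A,B)$ be an $(n-1)$-connected pair of connected polyhedra, and let $W$ be an $n$-manifold. Let $f:(W,\partial W)\to(A,B)$ be such that $\pi_1(W)\to\pi_1(A)$ is onto and $f_*[W]=0$ in $\HH_n(A,B)$. Then $f$ is homotopic rel $\partial W$ to a map into $B$.
\end{lem}

\begin{proof}
We have $\pi_1(B)=\pi_1(A)$, and $\Pi:=\pi_n(A,B)$ is a module over this group. Deform $f$ rel $\partial W$ so that the $(n-1)$-skeleton goes into $B$. The only obstruction to completing the deformation is the class in $\HH^n(W,\partial W;\Pi)$ of the cochain given by the restrictions of $f$ to the $n$-simplices (\cite{Wh}, Chapter VI). We have
$$
\HH^n(W,\partial W;\Pi)\simeq\HH_0(W;\Pi)=\Pi_{\pi_1(B)}\simeq\HH_n(A,B),
$$
where the first isomorphism is Poincar\'e duality, the equality follows from the surjectivity on $\pi_1$, and the last isomorphism is the relative Hurewicz theorem. The obstruction is sent to the sum of the classes of the oriented $n$-simplices, which is $f_*[W]=0$.
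\end{proof}

\subsubsection{Vanishing of $\nu_n((\gamma_0-1)^n)$}

Fix $n\geq3$. Let $B_k\subset X$ be the union of $R_k$ and of the ray from height $k$ to $\infty$. Let $A_k$ be the union of $B_k$ and of the cylinder between the heights $k$ and $k+1$. These are finite polyhedra which shrink to $\infty$. The space $A_k$ contains $B_{k+1}$ and deformation retracts onto $B_k$. Put
$$
z_k:=\nu_n((\gamma_k-1)^n)\in\mathbf H_n(B_k).
$$
In $\Z\pi_1(A_k)$ we have $\gamma_k\equiv\gamma_{k+1}$ modulo $I^2$, hence $(\gamma_k-1)^n\equiv(\gamma_{k+1}-1)^n$ modulo $I^{n+1}$. Therefore
\begin{equation}\label{eq:zk}
z_k=z_{k+1}\quad\text{in }\mathbf H_n(A_k).
\end{equation}
By Theorem \ref{thm:Lo}, the pairs $(A_k^n,Y(A_k))$ and $(B_k^n,Y(B_k))$ are $(n-1)$-connected.

Call \emph{$k$-model} a map $f:(W,\partial W)\to(B_k^n,Y(B_k))$ from an $n$-manifold, such that $f_*[W]=z_k$ and $\pi_1(W)\to\pi_1(B_k^n)$ is onto.

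If $W$ is a regular neighbourhood of a finite bouquet of circles, every map $W\to B_k^n$ which is onto on $\pi_1$ is freely homotopic to a $k$-model. Indeed, since $W$ has the homotopy type of a graph, we can first deform the map into $Y(B_k)$. We then take its boundary connected sum with a disc representing $z_k$, which exists by the relative Hurewicz theorem. This changes neither $W$ nor the free homotopy class of the map to $B_k^n$. In particular there is a $0$-model $(W_0,f_0)$.

\begin{lem}\label{lem:step}
Let $(W_k,f_k)$ be a $k$-model. There are a $(k+1)$-model $(W_{k+1},f_{k+1})$ with $W_{k+1}\subset\operatorname{int}W_k$, and a homotopy in $A_k^n$ rel $\partial W_k$ from $f_k$ to a map which equals $f_{k+1}$ on $W_{k+1}$ and sends the rest of $W_k$ into $Y(A_k)$.
\end{lem}

\begin{proof}
Choose finitely many based loops in $\operatorname{int}W_k$ whose images in $\pi_1(A_k^n)=G_k^n$ generate the subgroup $G_{k+1}^n$. As $n\geq3$, we may assume by general position that they form an embedded bouquet. Let $W_{k+1}$ be a regular neighbourhood of it, with the induced orientation. The restriction of $f_k$ to $W_{k+1}$ is homotopic in $A_k^n$ to a map into $B_{k+1}^n$ which is onto on $\pi_1$, hence to a $(k+1)$-model $f_{k+1}$. Extend this homotopy to $W_k$ rel $\partial W_k$, and call the resulting map $f$.

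Put $W':=W_k\sm\operatorname{int}W_{k+1}$. The bouquet has codimension $\geq2$, so $W'$ is connected and $\pi_1(W')\to\pi_1(W_k)$ is onto. Hence $\pi_1(W')\to\pi_1(A_k^n)$ is onto. Moreover $f(\partial W')\subset Y(A_k)$, and $f_*[W']=z_k-z_{k+1}=0$ by \eqref{eq:zk}. Now apply Lemma \ref{lem:wecken} to $f|_{W'}$.
\end{proof}

Apply Lemma \ref{lem:step} repeatedly, starting from $(W_0,f_0)$. Perform the $k$-th homotopy during the time interval $[1-2^{-k},1-2^{-k-1}]$, keeping the map fixed outside $W_k$. After time $1-2^{-k}$, the image of a point outside $W_k$ lies in $Y(X)$ and no longer moves, while the image of a point of $W_k$ stays in $\bigcup_{l\geq k}A_l^n$. These last sets shrink to the point $(\infty,\ldots,\infty)$ of $Y(X)$.

The homotopy therefore converges uniformly at time $1$, to a map $W_0\to Y(X)$. It is fixed on $\partial W_0$, so
$$
\nu_n((\gamma_0-1)^n)=(f_0)_*[W_0]=0\quad\text{in }\mathbf H_n(X).
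$$
In view of \eqref{eq:nonzero}, $\nu_n$ is not injective. \qed

\end{document}
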